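\documentclass[prd,aps,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Constrained Jackiw-Rebbi model has no accidental zero modes at any isospin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jackiw-Rebbi model in the field of a 't Hooft-Polyakov monopole has no
zero modes beyond those required by index theory, for every isospin $T$ and all values of
the Yukawa coupling, bare mass and Higgs self-coupling. Under the conjugation constraint, a
massive fermion of half-integer isospin has exactly $(T+\half)^2$ Majorana zero modes, with
spins $0,1,\dots,T-\half$, and a fermion of integer isospin has none.
\end{abstract}

\maketitle

Kinks, vortices and magnetic monopoles can bind fermions at zero energy
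\cite{JR,JRossi}. These states fix the degeneracy and the quantum numbers of the soliton,
and when they are self conjugate they can store quantum information nonlocally
\cite{Nayak,TeoKane}. For a monopole they are usually counted with the Callias index
theorem \cite{Callias}. An index, however, is the difference of two numbers of zero modes.
It leaves room for accidental pairs, which could appear at special values of the couplings
and enlarge the ground state multiplet.

McGreevy and Swingle (McGS) found a Majorana zero mode for a Weyl doublet in the field of a
't Hooft-Polyakov monopole \cite{McGS}. Ho showed that their model is the isospinor
Jackiw-Rebbi (JR) model with a conjugation constraint, and noted that the constraint fails
for the isovector \cite{Ho}. Later work treated several flavors \cite{HLW} and the
consistency of an odd number of Majorana modes \cite{STW}. For half-integer isospin $T$,
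Wang, Wen and Witten obtained $(T+\half)^2$ modes from the index theorem and related their
spins to a new anomaly \cite{WWW}. Less is known about whether such counts are complete.
Jackiw and Rebbi analyzed the partial waves for $T=\half$ and $T=1$ \cite{JR}. The standard
vanishing theorem needs a BPS monopole and a Yukawa coupling equal to the gauge coupling
\cite{Weinberg,MRV}. Brennan treated general representations in spherical BPS monopoles
without a Yukawa coupling, counting solutions that are not square integrable
\cite{Brennan}. A recent numerical study away from the BPS limit concerns the lowest partial
wave of a doublet \cite{MG}.

In this report we determine the whole space of normalizable zero modes, with and without
the constraint, for any isospin and any spherically symmetric Hermitian mass matrix. The
result is new, to our knowledge, in that it excludes every accidental mode at every
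coupling. It also covers cases with massless components, where the Callias theorem does not
apply. The proof rests on the observation that each partial wave is a nearest-neighbor chain
with nonnegative links. Such systems preserve positivity of minors, as shown by Schwarz
\cite{Schwarz}, and Fusco and Oliva proved a transversality theorem for them \cite{FO}. Our
chain has unbounded coefficients and breaks into pieces at infinity, so we prove what we need
directly.

We take a Dirac field $\psi$ of isospin $T\geq\half$ with
\be\label{L}
{\cal L}=\bar\psi\,(i\gamma^\mu D_\mu-M)\,\psi,\qquad D_\mu=\partial_\mu-igA^A_\mu T^A ,
\ee
and use the chiral gamma matrices of \cite{McGS,Ho}. In the monopole background the
Hamiltonian is
\begin{subequations}\label{H}
\begin{align}
H&=\begin{pmatrix}-\vec\sigma\cdot\vec\pi&M\\ M&\vec\sigma\cdot\vec\pi\end{pmatrix},
\qquad \vec\pi=-i\vec\nabla-\frac{1-K(r)}{r}\,\hat r\times\vec T,\\
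M&=\mu_q(r)\quad\text{on the eigenspace}\quad T_r\equiv\hat r\cdot\vec T=q,
\qquad q=-T,\dots,T .
\end{align}
\end{subequations}
It commutes with $\vec J=\vec L+\half\vec\sigma+\vec T$. The real functions $\mu_q$ describe
the most general spherically symmetric Hermitian mass matrix. The JR model, with Higgs field
$\Phi^A=\phi(r)\hat r^A$, $\phi(\infty)=v>0$, coupling $G>0$ and real bare mass $m$, is the
case
\be\label{JRmass}
\mu_q=m+gG\,q\,\phi(r).
\ee
We assume that $K$ and $\mu_q$ are bounded and continuous, that
\be\label{hyp}
K\geq0,\qquad K=1+O(r)\ \ (r\to0),\qquad K\to0\ \ (r\to\infty),
\ee
and that the limits
\be
a_q=\lim_{r\to\infty}r\mu_q(r)\in[-\infty,+\infty]
\ee
exist. A massive component has $a_q=\pm\infty$. The 't Hooft-Polyakov monopole meets these
conditions at every Higgs self-coupling.\footnote{Its profiles minimize the radial energy
\cite{TFS}. Replacing $K$ by $\min(|K|,1)$ does not raise this energy, so we may take
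$0\leq K\leq1$. The product $r(v-\phi)$ tends to $0$ for positive self-coupling and to $1/g$
in the BPS limit.} No field equation is used below.

The conjugation of \cite{Ho} extends to any isospin as follows. In the standard basis the
real matrix $\epsilon=e^{i\pi T_y}$ obeys $\epsilon\,\vec T^*\epsilon^{-1}=-\vec T$ and
$\epsilon^2=(-1)^{2T}$. Up to a factor, a gauge and Lorentz covariant conjugation has the
form
\be
\psi^c=C\psi^*,\qquad C=\begin{pmatrix}0&S\\ \zeta S&0\end{pmatrix},\qquad
S=i\sigma^2\epsilon .
\ee
We have $S(\vec\sigma\cdot\vec\pi)^*S^{-1}=\vec\sigma\cdot\vec\pi$, while $SM^*S^{-1}$ is $M$
with $\mu_q$ replaced by $\mu_{-q}$. For $M\neq0$, the relation $CH^*C^{-1}=-H$ therefore
requires $\zeta=\pm1$ and $\mu_{-q}=-\zeta\mu_q$. The constraint $\Psi^c=\Psi$ has nonzero
solutions only if $CC^*=1$, which gives $\zeta=-(-1)^{2T}$. So the constraint can be imposed
precisely when
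\be\label{parity}
\mu_{-q}=(-1)^{2T}\mu_q .
\ee
This is the usual restriction that Fermi statistics places on a Majorana mass; for
$T=\half,1$ see \cite{Ho,HLW}. Inserting $\Psi=(\xi,\zeta S\xi^*)$ in (\ref{L}) gives
\be\label{Lc}
{\cal L}=2\,\xi^\dagger i\bar\sigma^\mu D_\mu\xi
-\left(\zeta\,\xi^\dagger M\,i\sigma^2\epsilon\,\xi^*+{\rm h.c.}\right),
\ee
which is the McGS model when $T=\half$. Conjugation is an antilinear involution of
$\ker H$, so the number of Majorana zero modes of (\ref{Lc}) equals the complex dimension of
$\ker H$.

We can now state the result. The matrix
$\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ anticommutes with $H$, so zero
modes can be taken in the form $\psi=(\xi,-i\kappa\xi)$ with $\kappa=\pm1$ and
\be\label{D}
D_\kappa\,\xi\equiv(i\vec\sigma\cdot\vec\pi-\kappa M)\,\xi=0 .
\ee
Let $n_{J\kappa}$ be the number of spin $J$ multiplets of normalizable solutions. Put
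$\nu=J+\half$. Since $\nu-T$ is an integer, either $\nu\leq T$ or $\nu\geq T+1$. For
$\nu\leq T$ define $b_{J\kappa}=\min(\kappa a_\nu,\,-\kappa a_{-\nu})$. We shall prove that
\be\label{main}
n_{J\kappa}=
\begin{cases}
1,& J<T\ \text{ and }\ b_{J\kappa}>\half,\\
0,& J<T\ \text{ and }\ b_{J\kappa}<\half,\\
0,& J>T .
\end{cases}
\ee
In particular, for massive fermions there is one multiplet of spin $J<T$ if the asymptotic
masses of the charges $\pm(J+\half)$ have opposite signs, and there are no other zero modes.

We first reduce (\ref{D}) to a chain. Write $\sigma_r=\hat r\cdot\vec\sigma$ and
$\vec T_\perp=\vec T-\hat r\,T_r$. The Pauli algebra gives
$\sigma_r\,i\vec\sigma\cdot\vec\pi=\partial_r-[\vec\sigma\cdot\vec L
+(1-K)\vec\sigma\cdot\vec T_\perp]/r$. With $u=r\xi$ and $x=\ln r$, Eq.~(\ref{D}) becomes
\begin{subequations}\label{radial}
\begin{align}
&\frac{du}{dx}=B(x)\,u,\qquad B=\Lambda+KW+\kappa\,r\,\sigma_rM,\\
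&\Lambda=1+\vec\sigma\cdot\vec L+\vec\sigma\cdot\vec T_\perp,\qquad
W=-\vec\sigma\cdot\vec T_\perp ,
\end{align}
\end{subequations}
and $\xi$ is normalizable when $\int e^x|u|^2dx<\infty$.\footnote{No further condition is
needed at the origin. If a square integrable $\psi$ solves the equation for $r>0$, then
$H\psi$ is a distribution in the Sobolev space $H^{-1}(\mathbb R^3)$ supported at one point,
so it vanishes. The potentials are bounded, so $\psi$ lies in $H^1(\mathbb R^3)$, the domain
of the Hamiltonian.} At fixed $J$ and $J_z$ we use the helicity basis, as in
\cite{Brennan}. Because $\hat r\cdot\vec J=T_r+\half\sigma_r$, there is one angular state
$(s,q)$ for each $\sigma_r=s=\pm1$ and $T_r=q$ with $|q+\half s|\leq J$.

The operator $\Lambda$ commutes with $T_r$ and anticommutes with $\sigma_r$. The sum
$\Lambda+\sigma_rT_r=1+\vec\sigma\cdot(\vec L+\vec T)$ has square $\vec J^{\,2}+\tfrac14=\nu^2$,
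so $\Lambda^2=\nu^2-T_r^2$. Thus $\Lambda$ only links $(-,q)$ with $(+,q)$. In a frame whose
third axis is $\hat r$, $W$ lowers the spin and raises the isospin, or the reverse, so it
only links $(+,q)$ with $(-,q+1)$. The moduli of these two matrix elements are
\be
c_q=\sqrt{\nu^2-q^2},\qquad t_q=\sqrt{T(T+1)-q(q+1)} .
\ee
The states therefore form an open chain,
\begin{subequations}\label{chain}
\begin{align}
J>T:&\quad [(-,-T),(+,-T)],\ \dots,\ [(-,T),(+,T)],\\
J<T:&\quad (+,-\nu),\ [(-,1-\nu),(+,1-\nu)],\ \dots,\ [(-,\nu-1),(+,\nu-1)],\ (-,\nu).
\end{align}
\end{subequations}
Each bracket is a pair joined by $c_q$, and $c_q\geq1$ because $\nu-|q|$ is a positive
integer there. All other links come from $W$. We number the sites $1,\dots,2k$ from left to
right. There are $k$ pairs for $J>T$, and $k-1$ pairs and two unpaired ends for $J<T$. Since
the chain has no loops, the phases of the states can be chosen to make every matrix element
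of $\Lambda$ and $W$ real and nonnegative. Then $B$ is a real symmetric tridiagonal matrix,
with diagonal entries $\kappa s\,r\mu_q$ and off-diagonal entries $c_q>0$ and $Kt_q\geq0$. It
suffices to consider real solutions.

Next we describe the solutions that decay at one end of the $x$ axis. Let
$\chi=e^{\theta x}u$, and suppose that a constant real symmetric matrix $\Sigma$ with
$\Sigma^2=1$ obeys
\be\label{cone}
\{\Sigma,\,B(x)+\theta\}\geq\delta>0
\ee
for $x\geq x_0$. Then $Q=\chi^\dagger\Sigma\chi$ satisfies $dQ/dx\geq\delta|\chi|^2$ and
$|Q|\leq|\chi|^2$. Let $V$ be the space of solutions with
$\int_{x_0}^\infty|\chi|^2dx<\infty$. Let $E$ be the eigenspace $\Sigma=-1$, and $E_y$ the
space of solutions with $u(y)\in E$. We claim that
\be\label{limit}
\dim V=\dim E,\qquad E_y\to V\quad(y\to\infty),
\ee
where spaces of solutions are compared through their values at a fixed point. For a nonzero
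element of $V$, $Q$ is strictly increasing and integrable, so $Q(x_0)<0$. Hence
$\dim V\leq\dim E$. For an element of $E_y$ we have $Q(y)\leq0$, and so
$\delta\int_{x_0}^y|\chi|^2dx\leq|\chi(x_0)|^2$. Subspaces of a given dimension form a
compact set, and this bound shows that every limit point of $E_y$ lies in $V$. A limit point
has dimension $\dim E$, so it equals $V$. This proves (\ref{limit}). If (\ref{cone}) holds for
$x\leq x_0$ instead, the same argument applies at $x\to-\infty$, with the eigenspace
$\Sigma=+1$.

The sign of the links enters through minors. Let the columns of a $2k\times k$ matrix $X(x)$
be a basis for a $k$-dimensional space of solutions. For a set $I$ of $k$ sites, let $p_I$ be
the minor of $X$ with those rows. Differentiating row by row gives
\be\label{minors}
\frac{dp_I}{dx}=\Big(\sum_{i\in I}B_{ii}\Big)p_I
+\sum_{i\in I}\ \sum_{j=i\pm1,\ j\notin I}B_{ij}\,p_{(I\setminus\{i\})\cup\{j\}} .
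\ee
No minus signs appear, because moving a row to an empty neighboring site preserves the order
of the rows. The off-diagonal coefficients in (\ref{minors}) are nonnegative, so minors that
are all nonnegative remain so as $x$ increases. Any two sets $I$ are connected by such moves.
Hence, across an interval on which $K>0$, nonnegative minors that do not all vanish become
strictly positive. We call a subspace nonnegative (positive) if it has a basis whose minors
are all nonnegative (positive). A limit of nonnegative subspaces is nonnegative.

Consider the origin. As $x\to-\infty$, $B$ tends to $B_0=\Lambda+W=1+\vec\sigma\cdot\vec L$.
The eigenvalues of $B_0$ are nonzero integers. Exactly $k$ of them are positive, since $B_0$
anticommutes with $\sigma_r$. Choose $\theta=\half$ and $\Sigma={\rm sign}\,B_0$. Then
$\{\Sigma,B_0+\half\}=2|B_0|+\Sigma\geq1$, so (\ref{cone}) holds for large negative $x$. The
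space $U$ of solutions normalizable at the origin thus has dimension $k$. It is the limit, as
$y\to-\infty$, of the spaces of solutions with $u(y)$ in the span of the $k$ top eigenvectors
of $B_0$.

That span is a positive subspace, by an argument of Gantmacher and Krein \cite{GK}. For
$B=B_0$ the coefficient matrix of (\ref{minors}) is symmetric and irreducible, with
nonnegative off-diagonal entries. Its eigenvalues are the sums of the eigenvalues of $B_0$
taken $k$ at a time. The eigenvector for the largest sum consists of the minors of the span,
and these have one strict sign by the Perron-Frobenius theorem. Evolving forward from $y$ and
taking the limit, we find that $U$ is nonnegative at every $x$. Now fix $x_*$ such that $K>0$
for all $x\leq x_*$. It follows that
\be\label{Upos}
U\ \text{is positive at } x=x_* .
\ee

Consider next infinity. For $J<T$, the diagonal entries of $B+\theta$ at the two unpaired
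ends tend to
\be\label{ends}
\theta+\kappa a_{-\nu}\qquad\text{and}\qquad\theta-\kappa a_\nu .
\ee
Both limits are negative exactly when $b_{J\kappa}>\theta$. If $J>T$ or $b_{J\kappa}>\half$ we
take $\theta=\half$, so that $V$ is the space of solutions normalizable at infinity. If
$b_{J\kappa}<\half$ we take $\max(b_{J\kappa},0)<\theta<\half$, avoiding the values at which a
limit in (\ref{ends}) vanishes. In that case $V$ contains all solutions normalizable at
infinity.

Let $\Sigma$ exchange the two sites of each pair, and let it equal the sign of (\ref{ends}) at
each unpaired end. The two diagonal entries of $B$ in a pair are opposite, so the mass drops
out of the anticommutator there. Without the term $KW$, the matrix $\{\Sigma,B+\theta\}$ is
block diagonal. On a pair it equals $2c_q+2\theta\Sigma\geq1$, and at an end it is bounded
below by a positive constant for large $x$. Since $K\to0$, the inequality (\ref{cone}) holds
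for large $x$. In terms of the coordinate vectors $e_i$, the space $E$ is spanned by
$e_i-e_{i+1}$ for each pair $(i,i+1)$, together with $e_1$ or $e_{2k}$ for each end where
(\ref{ends}) is negative. Hence $\dim E=k+1$ in the first case of (\ref{main}), and
$\dim E\leq k$ in the other two.

Let $F$ be the $k$-dimensional space spanned by the vectors $e_i-e_{i+1}$ of the pairs and, if
$J<T$, by one of $e_1$ and $e_{2k}$. We make this choice so that $F\subset E$ when
$\dim E=k+1$, and $F\supset E$ otherwise. Let $F_y$ be the space of solutions with
$u(y)\in F$, and let $F_\infty$ be a limit point of $F_y$ as $y\to\infty$. By (\ref{limit}),
\be\label{incl}
F_\infty\subset V\ \ \text{if }\dim V=k+1,\qquad F_\infty\supset V\ \ \text{otherwise}.
\ee
Put $Z={\rm diag}((-1)^i)$. The space $ZF$ has a basis of vectors with nonnegative entries,
supported on disjoint intervals of the chain, so it is nonnegative. As a function of $-x$,
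the vector $Zu$ evolves with the matrix $-ZBZ$, whose off-diagonal entries are those of $B$.
Equation (\ref{minors}) therefore shows that $ZF_y$ is nonnegative at every $x\leq y$. Thus
$ZF_\infty$ is nonnegative at $x_*$.

It remains to match the two ends. At $x_*$ choose bases $X$ of $U$ and $Y$ of $F_\infty$ with
$p_I(X)>0$ and $p_I(ZY)\geq0$ for all $I$. Let $I'$ be the complement of $I$. The Laplace
expansion gives
\be\label{det}
\det(X\,|\,Y)=\pm\sum_I(-1)^{\sum_{i\in I}i}\,p_I(X)\,p_{I'}(Y)
=\pm\sum_Ip_I(X)\,p_{I'}(ZY)\neq0 ,
\ee
because every term in the last sum is nonnegative and $Y$ has rank $k$. So $U$ and $F_\infty$
are complementary. If $\dim V\leq k$, then (\ref{incl}) gives $U\cap V=0$, and there is no
zero mode. If $\dim V=k+1$, then $U+V$ is the whole $2k$-dimensional solution space, and
$\dim(U\cap V)=1$. This proves (\ref{main}).

Let us apply (\ref{main}) to the JR mass (\ref{JRmass}). If $gGv\nu>|m|$, then
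$b_{J,\pm}=\pm\infty$. If $gGv\nu<|m|$, then $b_{J,\pm}=-\infty$. At the threshold
$gGv\nu=|m|$ one has $b_{J,-}=-\infty$ and $b_{J,+}=-gG\nu\lim r(v-\phi)\leq0$. Writing $[J]$
for the spin $J$ representation, we obtain for all parameter values
\be\label{JRresult}
\ker D_-=0,\qquad \ker H\cong\ker D_+=\bigoplus_{|m|/(gGv)\,<\,\nu\,\leq\,T}[\nu-\half],
\ee
where $T-\nu$ runs over integers. For $m=0$ the dimension is $(T+\half)^2$ for half-integer
$T$ and $T(T+1)$ for integer $T$. When no component is massless, $D_\pm$ are Fredholm
operators \cite{Callias} with $D_+^\dagger=-D_-$, and (\ref{JRresult}) says that the index
counts every zero mode. In that case $D_-$ is bounded below. The count therefore survives all
deformations of $A$ and $\Phi$ that are uniformly small enough, spherically symmetric or not.

For the constrained model (\ref{Lc}) we combine (\ref{main}) with (\ref{parity}). For
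half-integer $T$ we have $b_{J\kappa}=\kappa a_\nu$. Whenever all components are massive,
with any signs and any profiles, the Majorana zero modes thus form exactly
\be\label{Maj}
[0]\oplus[1]\oplus\dots\oplus[T-\half],\qquad (T+\half)^2\ \text{real modes}.
\ee
For integer $T$ we have $b_{J\kappa}=-|a_\nu|\leq0$, and there is no zero mode at all.

The condition $K\geq0$ cannot be dropped. Take $T=1$, $J=\half$, $\kappa=1$ and
$\mu_q=qf(r)$. The chain has four sites, and the substitution $u=(u_1,u_2,\pm u_2,\pm u_1)$
gives
\be\label{ex}
ru_1'=-rfu_1+\sqrt2Ku_2,\qquad ru_2'=\sqrt2Ku_1\pm u_2 .
\ee
Choose
\be
K=(1-2r\tanh r)\sech r,\qquad f=\tanh r-\frac2r\tanh^2r-4\tanh r\,\sech^2r .
\ee
These profiles meet all our conditions except that $K$ changes sign once. With the upper
sign, (\ref{ex}) has the normalizable solution $u_1=r^2\sech r$, $u_2=\sqrt2\,r^2\sech^2r$.
With the lower sign, (\ref{cone}) holds at infinity for $\theta=\half$ and $\Sigma=-1$, so
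every solution is normalizable there. The exponents at the origin are $1$ and $-2$, so one of
these solutions is a zero mode. Hence $n_{1/2,+}\geq2$, while (\ref{main}) would give $1$.

The same proof covers other backgrounds. If all components are massive, $K$ need not tend to
zero. One then takes $\Sigma$ at infinity to be the matrix of signs of the diagonal entries of
$B$, and replaces each $e_i-e_{i+1}$ by the coordinate vector of the pair that has
$\Sigma=-1$. This includes the ungauged hedgehog $K\equiv1$. Also, each link $t_q$ may carry
its own profile $K_q$ obeying (\ref{hyp}). This is the form of the radial equation for a
fundamental fermion in a spherically symmetric $SU(2T+1)$ monopole \cite{WB,Brennan}.

The last case of (\ref{main}) holds for any number of flavors and arbitrary complex couplings,
provided $|K|\leq1$. Let $M$ be a bounded flavor matrix depending on $r$ and $T_r$, and replace
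the lower left entry of $H$ by $M^\dagger$. Then $u=r\psi$ obeys (\ref{radial}) with
$\kappa M$ replaced by the Hermitian matrix
${\cal M}=\left(\begin{smallmatrix}0&iM\\-iM^\dagger&0\end{smallmatrix}\right)$. For $J>T$ the
pair exchange $\Sigma$ anticommutes with $\sigma_r{\cal M}$. The matrix $\{\Sigma,B\}$
therefore has only the diagonal entries $2c_q$ and the entries $Kt_q$ between $(s,q)$ and
$(s,q+1)$. It is strictly diagonally dominant, since
\be
t_q+t_{q-1}\leq\sqrt{2(t_q^2+t_{q-1}^2)}=2\sqrt{T(T+1)-q^2}<2c_q .
\ee
So $u^\dagger\Sigma u$ increases strictly on the whole $x$ axis and cannot be integrable. For
a zero mode, on the other hand, $\int|u|^2dr$ is finite and so is $\int|u|^2r^{-2}dr$, by
Hardy's inequality. This makes $\int|u|^2dx$ finite, which is a contradiction. In particular,
all zero modes of the multi-doublet models of \cite{McGS,HLW} have $J=0$, so the spherical
ansatz used there misses none.

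In summary, the JR model has exactly the zero modes (\ref{JRresult}), and its constrained
version with massive fermions of half-integer isospin has exactly the Majorana modes
(\ref{Maj}). Their number is odd for $T=\half,\tfrac52,\dots$, the representations with a
Witten anomaly \cite{Witten,WWW}. For $T=\tfrac32,\tfrac72,\dots$, quantizing them gives
$2^{(T+1/2)^2/2}$ states, and no choice of couplings adds to this multiplet. The isovector
obstruction noted in \cite{Ho} extends to every integer isospin. The triplet Yukawa coupling
violates (\ref{parity}), and the mass matrices that obey (\ref{parity}) bind no zero mode. We
have not treated the borderline $b_{J\kappa}=\half$, which does not occur in the JR model, nor
dyons, general multimonopoles, or the partial waves $J<T$ with noncommuting flavor matrices.

\end{document}
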